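\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\KK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title[Partial Theta Function Borwein Conjectures]
{A Proof of the Sign Patterns in the Partial Theta Function Borwein Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We prove the sign patterns in the three partial theta function Borwein
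conjectures of Bhatnagar and Schlosser, for every odd modulus and every power
of the nome. The same argument shows that Andrews' refinement of the Borwein
conjectures, which is false in general, holds for infinite products and, for
each fixed power, for all sufficiently long finite products. Near the ends of
the degree range an exact dissection is turned into a positive expansion.
In the interior, two conjugate saddle point contributions are added and then
convolved with a positive kernel. No machine computation is used. A cancelling
residue class modulo three gives a lower bound for the threshold that agrees
with the published numerical values for odd powers.
\end{abstract}
\maketitle

\section{The finite and infinite sign patterns}\label{sec:overview}
Fix an integer $K\ge1$, and put $M=2K+1$ and $Q=q^M$. Write
$(x;Q)_n=\prod_{i=0}^{n-1}(1-xQ^i)$, $(x,y;Q)_n=(x;Q)_n(y;Q)_n$ and
$P_n(q)=(q^K,q^{K+1};Q)_n$. Define $F_k$ and $\Phi_k$ by
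\begin{align}
 \sum_{k\ge0}F_k(q)p^k&=P_{n_1}(q)
  \prod_{j=1}^{m_1}(p^jq^K,p^jq^{K+1};Q)_{n_2}
  \prod_{j=1}^{m_2}(p^jq^{-K},p^jq^{-K-1};Q^{-1})_{n_3},\label{eq:F}\\
 \sum_{k\ge0}\Phi_k(q)p^k&=P_\infty(q)\,(pq^K,pq^{K+1};Q)_\infty.
 \label{eq:Phi}
\end{align}
Let $\eps_d\in\{1,-1\}$ be the sign of $\cos(2\pi d/M)$. Thus $\eps_d=1$
exactly when $d\equiv0,\pm1,\dots,\pm\lfloor M/4\rfloor\pmod M$.
For $M=3$ this is Borwein's pattern $+--$.

\begin{theorem}\label{thm:both}
Let $K\ge1$ and $k\ge0$.
\begin{enumerate}
\item[(a)] We have $\eps_d[q^d]\Phi_k\ge0$ for every $d$.
\item[(b)] There is a number $N_0$, depending only on $K$ and $k$, such that
$\eps_d[q^d]F_k\ge0$ for every $d\in\ZZ$ whenever $m_1,m_2\ge1$ and
$n_1,n_2,n_3\ge N_0$. The same holds when $(m_1,m_2)=(1,0)$ and
$n_1,n_2\ge N_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is Theorem~\ref{thm:exact}. Part (b) is Corollary~\ref{cor:full},
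where that theorem is joined to the analytic Theorem~\ref{thm:analytic}.
\end{proof}

The first assertion of (b) is Conjecture~3 of Bhatnagar and Schlosser
\cite{BS}. Its case $K=1$ is their Conjecture~2. Taking also $m_1=m_2=m$ and
$n_1=n_2=n_3$ gives the existence of the thresholds $N_{m,k}$ in their
Conjecture~1. That conjecture ends with a numerical supplement, which predicts
the values of $N_{1,k}$ and the equality of the thresholds for all $m>1$.
We do not prove the supplement. We obtain a threshold valid for all $m$ at
once, and the bound $N_{m,k}\ge(3k+1)/2$ for $m\ge2$ and odd $k\ge3$.

Part~I treats the infinite product and Part~II the finite products.
Part~III proves the lower bound. The appendix derives the summation identities.
Symbols not introduced in this section may change their meaning between
Parts~I and~II.

\part{The infinite product}
\section{The exact boundary theorem}
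The case $k=0$, $K=1$ of \eqref{eq:F} is the polynomial of the First Borwein
conjecture \cite{Andrews}, which Wang \cite{Wang} proved for all $n_1$.
For $k=0$ and general $K$ it is a case of the product of Ismail, Kim and
Stanton \cite{IKS}. Our concern is $k\ge1$. Andrews \cite[(1.5)]{Andrews}
conjectured the signs for $K=1$, $(m_1,m_2)=(1,0)$ and all $n_1,n_2,k$.
Yee found a counterexample at $n_1=1$, $n_2=k=40$. Bhatnagar and Schlosser
\cite[Section 2]{BS} report it, and leave open whether the refinement holds
for large $n_1,n_2$. Their own conjectures rest on computation, and we know
of no earlier proof.

Our plan comes from Ma's proof of the Third and Cubic Borwein conjectures
\cite{Ma}. There the cancelling residue classes are first dissected exactly,
the boundary is covered by positive identities, and saddle point estimates are
used only beyond it. Jiang \cite{Jiang3,Jiang5} has treated higher powers of
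the Borwein products by related methods. Here the boundary consists of
infinitely many series, one for each $K$ and $k$. For $K=1$ one residue class
cancels completely as $k\to\infty$; see Section~\ref{sec:cancel}.
We handle all these series by one expansion.

\begin{theorem}[Exact boundary theorem]\label{thm:exact}
For all $K\ge1$, $k\ge0$ and $d\ge0$, we have $\eps_d[q^d]\Phi_k\ge0$.
\end{theorem}

The tools are classical: the Bailey lemma \cite{AndrewsBailey}, a step of the
Bailey lattice \cite{AAB}, Rogers' linearization formula, and Burge's
transform \cite{Burge}. The use of the last of these for Borwein-type
positivity is due to Warnaar \cite{Warnaar}.

\subsection{Conventions and identities}
Series in this part are formal Laurent series in $Q^{1/24}$, and $f\succeq0$
means that all coefficients are nonnegative. A \emph{positive combination} of
functions $f_j$ is a sum $\sum_j\delta_jf_j$ in which the series
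$\delta_j\succeq0$ do not depend on the argument, and have orders tending to
infinity if the sum is infinite. We write $f\doteq g$ if $f/g$ is a power of
$Q$ independent of the argument.

Put $(Q)_m=(Q;Q)_m$, with $1/(Q)_m=0$ for $m<0$. The Gaussian binomial
$\qb nm$ has base $Q$ and is zero unless $0\le m\le n$. For
$a,b,X,Y\in\frac12\ZZ$ with $a-X,b-Y\in\ZZ$, define
\[
 W_a(X)=\frac1{(Q)_{a-X}(Q)_{a+X}},\qquad
 B_{a,b}(X,Y)=\qb{a+b+X-Y}{a+X}\qb{a+b-X+Y}{a-X}.
\]
The function $W_a$ is even and vanishes for $|X|>a$. The Burge polynomial $B$
vanishes unless $|X|\le a$ and $|Y|\le b$, and
\[
 B_{a,b}(X,Y)=B_{a,b}(-X,-Y)=B_{b,a}(Y,X).
\]
Each summation index below runs over the coset of $\ZZ$ on which its summand
is defined.

\begin{lemma}\label{lem:identities}
Let $a,b\ge0$. Whenever the left sides are defined,
\begin{gather}
 Q^{X^2}W_a(X)=\sum_i\frac{Q^{i^2}W_i(X)}{(Q)_{a-i}},\qquad
 \frac{Q^{X^2}}{(Q)_\infty}=\sum_iQ^{i^2}W_i(X),\label{eq:bailey}\\
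 Q^{X^2}B_{a,b}(X,X)=(Q)_{a+b}\sum_i
       \frac{Q^{i^2}W_i(X)}{(Q)_{a-i}(Q)_{b-i}},\label{eq:diagonal}\\
 \sum_vW_a(v)W_b(v-X)=\sum_{s=0}^{\min(2a,2b)}
       \qb{2a+2b-2s}{2a-s}\frac{W_{a+b-s}(X)}{(Q)_s}.\label{eq:linear}
\end{gather}
If $XY\ge0$, then also
\begin{gather}
 Q^{X^2}B_{a,b}(X,X+Y)=\sum_iQ^{i^2}\qb{a+2b-i}{2b}B_{i,b-i}(X,Y),
 \label{eq:burge}\\
 \sum_vQ^{(v-X)^2}W_a(v)W_b(v-X-Y)
   =\frac1{(Q)_{2a}(Q)_{2b}}\sum_\mu Q^{\mu^2}B_{a+\mu,b-\mu}(X,Y).
 \label{eq:regroup}
\end{gather}
\end{lemma}
The proof is in Appendix~\ref{app:identities}. All coefficients on the right
have nonnegative order, so these expansions may be substituted into infinite
positive combinations.

\section{A positive cone with two centers}
Fix $\xi\in\frac12\ZZ$ and a coset of $\ZZ$ in $\frac12\ZZ$. Let $\KK_\xi$ be
the set of functions on this coset that are positive combinations of the
functions $W_b(X-\xi)$ and $W_b(X-\xi-\frac12)$, $b\ge0$. For the coset $\ZZ$
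we abbreviate $\KK=\KK_{-1/2}$ and call the variable $\lambda$. Thus $\KK$ is
generated by the functions $W_b(\lambda)$ and $W_b(\lambda+\frac12)$.

\begin{lemma}\label{lem:cone}
For $\eta\in\{\xi,\xi+\frac12\}$, the cone $\KK_\xi$ contains
$Q^{(X-\eta)^2}/(Q)_\infty$ and is closed under multiplication by
$Q^{(X-\eta)^2}$. In particular, $\KK$ is closed under multiplication by
$Q^{\lambda^2}$ and by $Q^{\lambda^2+\lambda}$.
\end{lemma}
\begin{proof}
The first claim, and the second for a generator centered at $\eta$, are
\eqref{eq:bailey}. For a generator with the other center, the relation
$W_{b-1/2}(X\mp\frac12)=(1-Q^{b\pm X})W_b(X)$ gives
\[
 Q^{(X\mp1/2)^2}W_b(X)=Q^{(X\mp1/2)^2}W_{b-1/2}(X\mp\tfrac12)
       +Q^{b+1/4}Q^{X^2}W_b(X).
\]
Now \eqref{eq:bailey} applies to both terms.
\end{proof}

\begin{lemma}\label{lem:functional}
If $f\in\KK$, then
$\sum_\lambda(-1)^\lambda Q^{\lambda(\lambda\pm1)/2}f(\lambda)\succeq0$
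for either sign.
\end{lemma}
\begin{proof}
A generator has the form $1/((Q)_{m-\lambda}(Q)_{m'+\lambda})$ with $m\ge0$
and $m'\in\{m,m+1\}$. By the $q$-binomial theorem,
\[
 \sum_\lambda\frac{(-z)^\lambda Q^{\lambda(\lambda-1)/2}}
   {(Q)_{m-\lambda}(Q)_{m'+\lambda}}
 =\frac{(z;Q)_m(Q/z;Q)_{m'}}{(Q)_{m+m'}}.
\]
At $z=1$ and at $z=Q$ the right side is $0$ or $1$.
\end{proof}

For $M\ge5$ we shall meet Burge polynomials whose two arguments have different
slopes and different centers. For integers $D\ge1$, $x\in\{0,1\}$ and
$0\le y\le D$, put
\[
 U^{D,x,y}_{a,b}(\lambda)=Q^{D\lambda^2+y\lambda}
       B_{a,b}\left(\lambda+\frac x2,\ D\lambda+\frac y2\right).
\]
Both arguments are nonnegative for $\lambda\ge0$ and nonpositive for
$\lambda\le-1$. Hence
\begin{equation}\label{eq:samesign}
 (\lambda+x/2)(D\lambda+y/2)\ge0\qquad(\lambda\in\ZZ).
\end{equation}

\begin{lemma}\label{lem:reduction}
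For $a,b\ge0$ and every integer $N\ge a+b$, the functions
$U^{D,x,y}_{a,b}/(Q)_N$ and $Q^\lambda U^{D,1,D-1}_{a,b}/(Q)_N$ belong to $\KK$.
\end{lemma}
\begin{proof}
Call $(x,y)$ regular if $0\le y-x\le D-1$. The only other pairs are $(1,0)$
and $(0,D)$. Apply $\qb nm=\qb{n-1}{m-1}+Q^m\qb{n-1}m$ to the first binomial
of $B$ for $(1,0)$, and to the second for $(0,D)$. This gives
\begin{align*}
 U^{D,1,0}_{a,b}&=U^{D,0,0}_{a-1/2,b}+Q^{a+1/2}U^{D,1,1}_{a,b-1/2},\\
 U^{D,0,D}_{a,b}&=U^{D,1,D}_{a-1/2,b}+Q^{a}U^{D,0,D-1}_{a,b-1/2}.
\end{align*}
The recurrence fails only at $n=m=0$. In the first line this would require
$\lambda+\frac12=-a$ and $D\lambda=b$. In the second it would require
$\lambda=a$ and $D(\lambda+\frac12)=-b$. Both are impossible for $a,b\ge0$.
The pairs on the right are regular, so it suffices to treat regular pairs.

We use induction on $D$, and put $X=\lambda+x/2$. If $D=1$, then $y=x$ and
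$U\doteq Q^{X^2}B_{a,b}(X,X)$. Use \eqref{eq:diagonal} and
$(Q)_{a+b}/(Q)_N\succeq0$. If $D\ge2$, put $Y=(D-1)\lambda+(y-x)/2$.
Then $XY\ge0$ by \eqref{eq:samesign}, and \eqref{eq:burge} gives
\begin{equation}\label{eq:step}
 U^{D,x,y}_{a,b}\doteq\sum_iQ^{i^2}\qb{a+2b-i}{2b}U^{D-1,x,y-x}_{i,b-i}.
\end{equation}
The new lower indices have sum $b\le N$, so the induction hypothesis applies.

For the second function, \eqref{eq:step} reduces the claim to $D=1$.
There the symmetry of $B$ gives $Q^\lambda U^{1,1,0}_{a,b}=U^{1,0,1}_{b,a}$,
which has been treated.
\end{proof}

\section{Dissection and completion of the exact argument}
Put $a=k/2$. For $|r|\le K$ define
\begin{equation}\label{eq:Psi}
 \Psi_r=\frac1{(Q)_\infty}\sum_{\lambda\in\ZZ}\sum_{v\in a+\ZZ}
  (-1)^\lambda Q^{(r+M\lambda-2v)^2/2+v^2+\lambda/2}W_a(v).
\end{equation}

\begin{lemma}\label{lem:dissection}
The terms $q^d$ of $\Phi_k$ with $2d\equiv r\pmod M$ add up to
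$(-1)^rq^{r/2}Q^{a^2}\Psi_r$. For these degrees, $\eps_d=(-1)^r$.
\end{lemma}
\begin{proof}
The triple product identity and Euler's expansion of $(z;Q)_\infty$ give
\[
 P_\infty=\frac1{(Q)_\infty}\sum_{i\in\ZZ}(-1)^iQ^{i^2/2}q^{i/2},\qquad
 [p^k](pq^K,pq^{K+1};Q)_\infty=\sum_v(-1)^{2v}Q^{a^2+v^2}q^vW_a(v).
\]
Multiply, and set $j=i+2v$. The resulting terms have sign $(-1)^j$ and degrees
satisfying $2d\equiv j\pmod M$. Writing $j=r+M\lambda$ proves the first claim,
because $M$ is odd. If $2d=r+Mt$, then $t\equiv r\pmod2$, so
$\cos(2\pi d/M)=(-1)^r\cos(\pi r/M)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We must show that every $\Psi_r\succeq0$. Let $0\le r\le K$ and
\[
 f(\lambda)=\frac1{(Q)_\infty}\sum_vQ^{e(\lambda,v)}W_a(v),\qquad
 e(\lambda,v)=\frac{(r+M\lambda-2v)^2}2+v^2-\frac{\lambda^2}2.
\]
Changing $(\lambda,v)$ to $(-\lambda,-v)$ for the lower sign, we find
$\Psi_{\pm r}=\sum_\lambda(-1)^\lambda Q^{\lambda(\lambda\pm1)/2}f(\lambda)$.
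By Lemma~\ref{lem:functional}, it is enough to prove $f\in\KK$.

\emph{The modulus three.}
Here $r\in\{0,1\}$. With $w=v-\lambda$,
\[
 e(\lambda,v)=w^2+2(w-r/2)^2+\lambda^2+r\lambda+\text{const}.
\]
By Lemma~\ref{lem:cone}, $Q^{w^2+2(w-r/2)^2}/(Q)_\infty$ is a positive
combination of the functions $W_b(w)$ and $W_b(w-\frac12)$. Multiply by
$W_a(v)$ and sum over $v$. By \eqref{eq:linear}, with $X=\lambda$ or
$X=\lambda+\frac12$, the result lies in $\KK$. The remaining factor
$Q^{\lambda^2+r\lambda}$ preserves $\KK$.

\emph{The moduli $M\ge5$.}
Put $D=K-1\ge1$. Take $x=0$ if $r<K$, and $x=1$ if $r=K$.
With $X=\lambda+x/2$ and $w=v-K\lambda$, expansion of the squares gives
\[
 e(\lambda,v)=(v-X)^2+2\left(w-\frac r2+\frac x4\right)^2
       +(K+D)\lambda^2+(r+Dx)\lambda+\text{const}.
\]
Let $G(w)=Q^{2(w-r/2+x/4)^2}/(Q)_\infty$. If $x=0$, then \eqref{eq:bailey}
makes $G$ a positive combination of the functions $W_b(w-r/2)$. If $x=1$, then
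\[
 G(w)\doteq Q^{(w-K/2)^2+(w-D/2)^2}/(Q)_\infty\in\KK_{D/2}.
\]
In both cases $G$ is a positive combination of functions $W_b(v-X-Y)$, where
$Y=D\lambda+y/2$. Here $y=r\le D$ if $x=0$, and $y\in\{D-1,D\}$ if $x=1$.
By \eqref{eq:samesign} we may apply \eqref{eq:regroup}. Its index $\mu$ runs
over $a+x/2+\ZZ$, independently of $\lambda$. It follows that $f$ is a
positive combination of the functions
\[
 \frac{Q^{K(\lambda^2+x\lambda)}}{(Q)_{2a}(Q)_{2b}}\,U(\lambda),\qquad
 U\in\left\{U^{D,0,r}_{a+\mu,b-\mu},\ U^{D,1,D}_{a+\mu,b-\mu},\
          Q^\lambda U^{D,1,D-1}_{a+\mu,b-\mu}\right\}.
\]
Lemma~\ref{lem:reduction} applies with $N=\max(2a,2b)\ge a+b$. The reciprocal
of the other denominator has nonnegative coefficients, and
$Q^{K(\lambda^2+x\lambda)}$ preserves $\KK$. Hence $f\in\KK$.
\end{proof}

\part{The finite products}
\section{The analytic theorem}\label{sec:analytic}
From now on, either $m_1,m_2\ge1$, or $(m_1,m_2)=(1,0)$. In the latter case we
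set $n_3=0$. Implied constants, and positive constants $c,C$, depend only on
$K$ and $k$ unless a subscript indicates otherwise. Put
\[
 N=n_2+n_3,\qquad I=kMN,\qquad J=Mn_1^2,\qquad
 S_n=\{Mi+K,\ Mi+K+1:0\le i<n\},
\]
and define $E(q)$ by $Q^{kn_3}F_k=P_{n_1}E$. The polynomial $P_{n_1}$ is
palindromic of degree $J$.

The factors of \eqref{eq:F} outside $P_{n_1}$ have the form
$1-p^jq^sQ^{-n_3}$ with $s\in S_N$. Each pair $(j,s)$ occurs at most once, and
every pair $(1,s)$ occurs. A choice of $\ell$ factors with $\sum j=k$
contributes $(-1)^\ell q^i$ to $E$, where
\begin{equation}\label{eq:choice}
 i=\sum s+M(k-\ell)n_3,\qquad I-i=\sum(MN-s)+M(k-\ell)n_2.
\end{equation}
The map $s\mapsto MN-s$ permutes $S_N$. In particular, the degrees occurring
in $P_{n_1}E$ lie in $[0,I+J]$.

\begin{theorem}[Analytic theorem]\label{thm:analytic}
There is a number $H_0=H_0(K,k)$ such that $\eps_d[q^d]P_{n_1}E>0$ whenever
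$\min(n_1,N,d,I+J-d)\ge H_0$.
\end{theorem}

No relation between $n_1$ and $N$ is assumed. We first estimate $P_n$ alone,
on a circle chosen by the approximate saddle point equation of Wang and
Krattenthaler \cite{WK}. We then multiply by $E$ at the level of coefficients.

\section{Combining the two primitive-root peaks}
Write $P_n=\sum_dc_n(d)q^d$, and put $\zeta=e^{2\pi\ii/M}$, $\alpha=\pi/M$ and
$\kappa=\cos\alpha\ge\frac12$.

\begin{lemma}\label{lem:saddle}
There are real numbers $A_n(d)$ and $\varphi_n(d)$ with the following
properties as $\min(d,Mn^2-d)\to\infty$, uniformly in $n$. We have
$A_n(d)\to\infty$ and $|\varphi_n(d)|\le\pi/(2M^2)+o(1)$, and for every fixed
integer $t$,
\begin{equation}\label{eq:saddle}
 c_n(d-t)=A_n(d)\left\{\cos\left(\frac{2\pi(d-t)}M-\varphi_n(d)\right)
 +o(1)\right\}.
\end{equation}
\end{lemma}
\begin{proof}
Since $P_n$ is palindromic, we may assume $d\le Mn^2/2$. For $s\in S_n$ we have
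$-\zeta^s=e^{\ii\chi_s\alpha}$, with $\chi_s=-1$ for $s\equiv K$ and $\chi_s=1$
for $s\equiv K+1\pmod M$. Thus
\[
 P_n(\zeta e^{-z})=e^{g(z)},\qquad
 g(z)=\sum_{s\in S_n}\log(1+e^{-sz+\ii\chi_s\alpha}).
\]

\emph{The radius.}
For $\delta\ge0$ and $y_s=e^{-s\delta}$,
\[
 V:=\Rea g''(\delta)=\sum_ss^2\,
 \frac{\kappa y_s+2y_s^2+\kappa y_s^3}{(1+2\kappa y_s+y_s^2)^2}
 \asymp\sum_ss^2y_s.
\]
Hence $-\Rea g'(\delta)$ decreases strictly from $Mn^2/2$ to $0$. Choose
$\delta$ with $-\Rea g'(\delta)=d$, and put $L=\min(n,1/\delta)$.
Since $d\le\sum_ssy_s\ll L^2$, we have $L\to\infty$. Then $\delta\to0$, and
$\sum_ss^jy_s\asymp L^{j+1}$ for $0\le j\le3$. In particular
$V\asymp L^3$, and $\Rea g(\delta)\gg L$.

\emph{The imaginary parts.}
Let $\psi(u)=\arg(1+e^{-u+\ii\alpha})$. It decreases from $\alpha/2$ to $0$,
and
\[
 -\psi'(u)=\frac{e^{-u}\sin\alpha}{1+2\kappa e^{-u}+e^{-2u}}.
\]
We have $\Ima g^{(j)}(\delta)=\sum_s\chi_ss^j\psi^{(j)}(s\delta)$. Pair
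$s=Mi+K$ with $s+1$. For $j=1,2$ a pair contributes
$O((s^{j-1}+\delta s^j)y_s)$, so $\Ima g^{(j)}(\delta)=O(L^j)$.
For $j=0$ it contributes the integral of $\psi'$ over
$[s\delta,(s+1)\delta]$. The logarithmic derivative of $-\psi'$ is bounded, so
this is $(1+O(\delta))/M$ times the integral over $[Mi\delta,M(i+1)\delta]$.
Therefore
\[
 \varphi_n(d):=\Ima g(\delta)\quad\text{satisfies}\quad
 |\varphi_n(d)|\le(1+O(\delta))\frac{\alpha}{2M}.
\]

\emph{The principal arcs.}
Let $|\eta|\le L^{-7/5}$ and $z=\delta-\ii\eta$. If $s|\eta|\le\pi/6$, then
$|1+e^{-sz+\ii\chi_s\alpha}|\ge1$. Otherwise $s>\pi L^{7/5}/6$. For large $L$
this forces $L=1/\delta$ and $s\delta\ge1$, and the modulus is at least
$1-e^{-1}$. Thus $g'''(z)=O(L^4)$, and Taylor's formula gives
\[
 g(\delta-\ii\eta)-\ii d\eta=g(\delta)-\frac{V\eta^2}2+O(L^{-1/5}).
\]
At the ends of the arc, $V\eta^2\asymp L^{1/5}$. In Cauchy's formula for
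$c_n(d-t)$ on $|q|=e^{-\delta}$, this arc and its conjugate therefore
contribute the right side of \eqref{eq:saddle}, with
\[
 A_n(d)=\frac{2e^{\delta d+\Rea g(\delta)}}{\sqrt{2\pi V}}\longrightarrow\infty.
\]

\emph{The complementary arcs.}
By conjugation it remains to prove, for $0\le\theta\le\pi$ and
$|\theta-2\pi/M|\ge L^{-7/5}$, that
\begin{equation}\label{eq:minor}
 \Delta:=\log|P_n(e^{-\delta+\ii\theta})|-\Rea g(\delta)\le-cL^{1/5}.
\end{equation}
Write $\theta=2\pi h/M+\eta$ with $0\le h\le K$ and $|\eta|\le\pi/M$.
For $0\le i<n$ put
\[
 \omega_i=\sech(M(i+\tfrac12)\delta),\qquad
 \gamma_i=\cos(M(i+\tfrac12)\eta),\qquad
 u_i=(-1)^{h+1}\gamma_i\cos(\theta/2).
\]
The weights $\omega_i\in(0,1]$ are nonincreasing, and
$\Sigma:=\sum_i\omega_i\asymp L$. At $q=e^{-\delta+\ii\theta}$,
\[
 |1-q^s|^2=(1+y_s^2)\bigl(1-\sech(s\delta)\cos s\theta\bigr).
\]
The mean of the last factor over $s=Mi+K$ and $s=Mi+K+1$ is
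$1+\omega_iu_i+r_i$, where
$|r_i|\le\sech(Mi\delta)-\sech(M(i+1)\delta)$. Thus $\sum_i|r_i|\le1$.
Apply the arithmetic--geometric mean inequality to each pair. Since
$\cos s\theta=-\kappa$ at $\theta=2\pi/M$, we obtain
\begin{equation}\label{eq:pairs}
 \Delta\le\sum_i\bigl\{\log(1+\omega_iu_i+r_i)-\log(1+\kappa\omega_i)\bigr\}
 +O(1).
\end{equation}
Concavity gives $\log(1+\kappa\omega_i)\ge\omega_i\log\frac32>\frac25\omega_i$.
Hence $\Delta\le-\Sigma/15+O(1)$ whenever $\sum_i\omega_iu_i\le\Sigma/3$.
We verify this condition in two cases, by partial summation with
\[
 \sum_{i<m}\gamma_i=\frac{\sin(mM\eta)}{2\sin(M\eta/2)}.
\]
First, $|\sum_i\omega_iu_i|\le\pi/(2M|\eta|)$. This is at most $\Sigma/3$ for
$|\eta|\ge C_0/L$, where $C_0\ge1$ is a suitable constant.
Second, let $|\eta|<C_0/L$ and let $h$ be even. A partial sum can be negative
only if $mM|\eta|>\pi$. It is then at least $-(1+o(1))m/\pi>-m/3$.
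So $\sum_i\omega_i\gamma_i\ge-\Sigma/3$, and the condition holds again.

Finally let $|\eta|<C_0/L$ and let $h$ be odd. Bounding the first logarithm in
\eqref{eq:pairs} by its tangent at $1+\kappa\omega_i$ gives
\[
 \Delta\le\sum_i\frac{\omega_i(u_i-\kappa)}{1+\kappa\omega_i}+O(1).
\]
If $h\ge3$, then $u_i\le\cos(\theta/2)\le\cos2\alpha<\kappa$, and
$\Delta\le-cL$. If $h=1$, then $\cos(\theta/2)=\kappa+O(1/L)$, so
$\Delta\le-\frac14\sum_i\omega_i(1-\gamma_i)+O(1)$.
For $i<L/(2MC_0)$ we have $\omega_i\gg1$ and $1-\gamma_i\gg i^2\eta^2$.
Thus $\Delta\le-cL^3\eta^2+O(1)$. This proves \eqref{eq:minor} in every case.
\end{proof}

Put $\hat c_n(e)=1+|c_n(e)|$ and $T(q)=(-q^K-q^{K+1})^k$.

\begin{corollary}\label{cor:weights}
The following hold uniformly in $n$.
\begin{enumerate}
\item[(i)] For each fixed $t$, $\hat c_n(e-t)\ge c\,\hat c_n(e)$ once
$\min(e,Mn^2-e)$ is large enough. The constant $c$ does not depend on $t$.
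\item[(ii)] $\hat c_n(e)$ is bounded when $\min(e,Mn^2-e)$ is bounded, and
$\hat c_n(e+1)\asymp\hat c_n(e)$ for $0\le e<Mn^2$.
\item[(iii)] There is a constant $e_*$ such that
$\eps_e[q^e]TP_n\ge c\,\hat c_n(e)$ for $e_*\le e\le Mn^2-e_*$.
\end{enumerate}
\end{corollary}
\begin{proof}
Because $M$ is odd, every angle $2\pi e/M$ is at distance at least $\pi/(2M)$
from the zeros of the cosine. The phase in \eqref{eq:saddle} is eventually at
most $\pi/(4M)$ in modulus. The cosine there thus has sign $\eps_{d-t}$ and
modulus at least $\sin(\pi/(4M))$. This proves (i). The first claim in (ii)
holds because $|c_n(e)|$ is at most the number of partitions of
$\min(e,Mn^2-e)$. The second follows from this and (i).
For (iii), sum \eqref{eq:saddle} over the monomials of $T$. Since
$T(\zeta^{\pm1})=(2\kappa)^k$ is real and positive, the phase is unchanged.
\end{proof}

\section{Convolution and completion of the analytic argument}
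Statement (iii) proves Theorem~\ref{thm:analytic} for $k=0$. Let $k\ge1$, and put
\[
 w(i)=1+\min(i,I-i),\qquad (1+Q+\dots+Q^{N-1})^k=\sum_j\beta_jQ^j.
\]

\begin{lemma}\label{lem:kernel}
For $0\le j\le k(N-1)$,
\begin{equation}\label{eq:beta}
 \beta_j\asymp\bigl(1+\min(j,k(N-1)-j)\bigr)^{k-1}.
\end{equation}
Moreover, $k!\,E=T(q)\sum_j\beta_jQ^j+\sum_{i=0}^IR_iq^i$ with
$R_i=O(w(i)^{k-2})$.
\end{lemma}
\begin{proof}
The number $\beta_j\ge1$ counts $k$-tuples from $\{0,\dots,N-1\}$ with sum $j$.
By symmetry assume $j\le k(N-1)/2$. The upper bound is immediate. For the lower
bound, choose $k-1$ entries within distance $j/k^2$ of $j/k$. All $k$ entries
then lie in $[0,2j/k]\subset[0,N-1]$.

The choices with $\ell=k$ in \eqref{eq:choice} are the $k$-element subsets of
$S_N$. Their contribution to $k!\,E$ differs from
$(-\sum_{s\in S_N}q^s)^k=T\sum_j\beta_jQ^j$ by the tuples with a repeated
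entry. So $R_i$ comes from such tuples and from choices with $\ell<k$.
There are none if $k=1$. Otherwise each is described by one of $O(1)$ patterns
and by at most $k-1$ values $s\le i$ subject to one linear equation.
This gives $R_i=O((1+i)^{k-2})$. Using the values $MN-s$ instead gives
$R_i=O((1+I-i)^{k-2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:analytic}]
If the theorem fails, there is a sequence of counterexamples along which
$n_1$, $N$, $d$ and $I+J-d$ tend to infinity. Write $\hat c=\hat c_{n_1}$.
The integers $i$ with $0\le i\le I$ and $0\le d-i\le J$ form an interval
$[i_0,i_1]$ of length $\min(I,J,d,I+J-d)\to\infty$. On it put
\[
 \rho(i)=w(i)^{k-1}\hat c(d-i),\qquad \Omega=\sum_{i=i_0}^{i_1}\rho(i).
\]

\emph{The ends of the interval.}
We claim that, along a subsequence, the first $H$ and the last $H$ terms of
$\Omega$ are $o(\Omega)$ for every fixed $H$. Let $e_0=d-i_0$, which tends to
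infinity. Pass to a subsequence on which $J-e_0$ is constant or tends to
infinity. There is then $c_H>0$ such that, for each fixed $H'>H$, eventually
\[
 \hat c(e_0-j')\ge c_H\,\hat c(e_0-j)\qquad(0\le j<H\le j'<H').
\]
In the constant case this follows from $\hat c\ge1$ and
Corollary~\ref{cor:weights}(ii), and in the other case from (i).
Since $w$ is concave and positive, eventually $w(i_0+j')\ge w(i_0+j)/2$ as
well. The first $H$ terms therefore add up to at most $C_H\Omega/(H'-H)$.
As $H'$ is arbitrary, they are $o(\Omega)$. The same argument applies at $i_1$.

\emph{The main term.}
Fix $H\ge\max(e_*,2kM)$, and call $i$ central if $i_0+H\le i\le i_1-H$.
For central $i$, the four numbers $i$, $I-i$, $d-i$, $J-d+i$ are at least $H$.
If $i=Mj$ is central, \eqref{eq:beta} and Corollary~\ref{cor:weights}(iii) give
\[
 \eps_d\,\beta_j\,[q^{d-i}]TP_{n_1}\ge c\rho(i).
\]
Neighboring values of $\rho$ are comparable by
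Corollary~\ref{cor:weights}(ii). Hence these terms add up to at least
$(c-o(1))\Omega$, with $c$ independent of $H$.

If $i=Mj$ is not central, expand $T=\sum_{t=0}^{kM}T_tq^t$. The term
$\beta_jT_tc_{n_1}(d-i-t)$ vanishes unless $i+t\in[i_0,i_1]$. In that case it
is $O(\rho(i+t))$ by \eqref{eq:beta}, and $i+t$ is within $H+kM$ of an end.
Each value of $i+t$ arises $O(1)$ times, so these terms contribute $o(\Omega)$.

\emph{The remainder.}
By Lemma~\ref{lem:kernel},
\[
 \sum_i|R_ic_{n_1}(d-i)|\le C\sum_{i=i_0}^{i_1}\frac{\rho(i)}{w(i)}
 \le\frac{C\Omega}H+o(\Omega).
\]
Altogether $\eps_d\,k!\,[q^d]P_{n_1}E\ge(c-C/H-o(1))\Omega$.
For $H>C/c$ this is eventually positive, a contradiction.
\end{proof}

\subsection{Joining the boundary to the interior}
\begin{corollary}[Partial theta function Borwein signs]\label{cor:full}
Theorem~\ref{thm:both}(b) holds with $N_0=H_0$.
\end{corollary}
\begin{proof}
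Let $0\le d<H_0$. A choice with $\ell<k$ in \eqref{eq:choice} occurs only when
$m_1,m_2\ge1$, and then $i\ge Mn_3>d$ and $I-i\ge Mn_2>d$. The elements of
$S_\infty$ outside $S_{n_1}$ or $S_N$ also exceed $d$. Using the palindromy of
$P_{n_1}$ and the reflection $s\mapsto MN-s$, we get
\[
 [q^d]P_{n_1}E=[q^{I+J-d}]P_{n_1}E=[q^d]\Phi_k.
\]
Since $M$ divides $I+J$, we have $\eps_{I+J-d}=\eps_d$. So
Theorem~\ref{thm:exact} covers the first and last $H_0$ degrees, and
Theorem~\ref{thm:analytic} covers the others. Division by $Q^{kn_3}$ does not
change residues modulo $M$.
\end{proof}

\part{The cancelling residue class}
\section{A lower bound for the threshold}\label{sec:cancel}
Take $K=1$, $m_1=m_2=m$ and $n_1=n_2=n_3=n$. Let $N_{m,k}$ be the least
nonnegative integer such that $F_k$ has the pattern $+--$ for all
$n\ge N_{m,k}$.

\begin{proposition}\label{prop:lower}
If $m\ge2$ and $k\ge3$ is odd, then $N_{m,k}\ge(3k+1)/2$.
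\end{proposition}
For $k=3,5,\dots,15$ the bound is $5,8,\dots,23$. These are the apparent
values listed in \cite[Table 1]{BS}.
\begin{proof}
Write $k=2l+1$ and $a=k/2$. Put $n=3l+1$ and $d=3l^2+6l+5\equiv2\pmod3$.
We show that $[q^d]P_nE=1$, which has the wrong sign.

We first prove $[q^d]\Phi_k=0$. By Lemma~\ref{lem:dissection}, the residue-two
part of $\Phi_k$ is $-q^{1/2}Q^{a^2}\Psi_1$. With
$t=v-\lambda-\frac12\in\ZZ$, the exponent in \eqref{eq:Psi} is
\[
 e=3t^2+t+\tfrac32\lambda(\lambda+1)+\tfrac14.
\]
It is invariant under $\lambda\mapsto-1-\lambda$ at fixed $t$, while the sign
changes. The sum would thus vanish if $W_a$ were constant, and we may replace
$W_a(v)$ by
\[
 W_a(v)-(Q)_\infty^{-2}=O(Q^{a+1-|v|}).
\]
The two terms with $t=0$ and $\lambda\in\{0,-1\}$ have $v=\pm\frac12$, and they
still cancel. For all other terms, $|v|\le|t|+|\lambda+\frac12|$ gives
$e-|v|\ge\frac34$. Hence $\Psi_1=O(Q^{a+7/4})$, and the residue-two part of
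$\Phi_k$ is $O(q^{d+3})$.

Now sort the choices in \eqref{eq:choice} by the sum $\nu$ of those $j$ that
are at least $2$. A sum of $b$ distinct elements of $S_\infty$ is at least
$\lceil3b^2/4\rceil$. The choices with $\nu=0$, multiplied by $P_n$, agree with
$\Phi_k$ below degree $\min(3n+1+3k^2/4,\ 6n+1+3l^2)>d$. They contribute
nothing at $q^d$. For $\nu\ge2$ we have $k-\ell\ge\nu/2$, so
\[
 i\ge\tfrac32n\nu+\tfrac34(k-\nu)^2=\tfrac34(k^2+2l\nu+\nu^2).
\]
This exceeds $d$ if $\nu\ge3$. For $\nu=2$ there is a unique choice of least
degree. It takes $(j,s)=(2,1)$, which occurs because $m\ge2$, and the $k-2$
smallest values of $s$ with $j=1$. Its degree is
$3n+1+(3(k-2)^2+1)/4=d$, and its sign is $(-1)^{k-1}=1$.
\end{proof}

\appendix
\section{Summation identities}\label{app:identities}
This appendix proves Lemma~\ref{lem:identities}, in the notation of Part~I.

\subsection{Consequences of the $q$-Saalsch\"utz sum}
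For nonnegative integers $f,g,h,m$, the sum \cite[(II.12)]{GR} reads
\begin{multline}\label{eq:saal}
 \sum_{s=0}^{\min(f,g,h)}\frac{Q^{s(s+m)}(Q)_{f+g+h+m-s}}
 {(Q)_s(Q)_{m+s}(Q)_{f-s}(Q)_{g-s}(Q)_{h-s}}\\
 =\frac{(Q)_{f+g+m}(Q)_{f+h+m}(Q)_{g+h+m}}
 {(Q)_f(Q)_g(Q)_h(Q)_{f+m}(Q)_{g+m}(Q)_{h+m}}.
\end{multline}
In \eqref{eq:burge} we may assume $X,Y\ge0$. Both sides vanish unless $X\le a$
and $X+Y\le b$. In that case substitute
\[
 m=2X,\quad s=i-X,\quad f=a-X,\quad g=b-X-Y,\quad h=b-X+Y
\]
in \eqref{eq:saal}, and multiply by
$Q^{X^2}(Q)_{b+X-Y}(Q)_{b-X+Y}/(Q)_{2b}$. This gives \eqref{eq:burge};
compare \cite[Section 2]{Warnaar}.

In \eqref{eq:diagonal} we may assume $0\le X\le\min(a,b)$. Take instead
$g=b-X$ and let $h\to\infty$. Then
\[
 \sum_i\frac{Q^{i^2}W_i(X)}{(Q)_{a-i}(Q)_{b-i}}
 =Q^{X^2}(Q)_{a+b}W_a(X)W_b(X),
\]
which is \eqref{eq:diagonal}. Letting $b\to\infty$, and then $a\to\infty$,
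gives the two identities \eqref{eq:bailey}.

\subsection{Linearization}
The continuous $q$-Hermite polynomials $H_m=\sum_i\qb mi z^{m-2i}$ satisfy
Rogers' formula \cite[Section 13.1]{Ismail}
\[
 H_mH_n=\sum_{s=0}^{\min(m,n)}\qb ms\qb ns(Q)_sH_{m+n-2s}.
\]
Since $H_{2a}/(Q)_{2a}=\sum_vW_a(v)z^{2v}$, the coefficient of $z^{2X}$ is
\eqref{eq:linear}.

\subsection{Regrouping two finite products}
In \eqref{eq:regroup}, $XY\ge0$ implies $|X-Y|\le|X+Y|$. If $|X-Y|>a+b$, both
sides therefore vanish. Assume $|X-Y|\le a+b$. For
$\beta-\alpha\in\ZZ_{\ge0}$ put
\[
 \Pi(\alpha,\beta)
 =\frac{(-zQ^{\alpha+1/2};Q)_\infty}{(-zQ^{\beta+1/2};Q)_\infty}
 =\sum_iz^iQ^{i^2/2+\alpha i}\qb{\beta-\alpha}i.
\]
Exchanging the two denominators gives
\[
 \Pi(-a-X,a-X)\,\Pi(-b-Y,b-Y)=\Pi(-a-X,b-Y)\,\Pi(-b-Y,a-X).
\]
Extract the coefficient of $z^{a+b+X+Y}$, taking $z^{a+X+\mu}$ from the first
factor on each side. After removing a common power of $Q$, we obtain
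\[
 \sum_\mu Q^{\mu^2}\qb{2a}{a+X+\mu}\qb{2b}{b+Y-\mu}
 =\sum_\mu Q^{\mu^2}\qb{a+b+X-Y}{a+X+\mu}\qb{a+b-X+Y}{b+Y-\mu}.
\]
With $v=X+\mu$, division by $(Q)_{2a}(Q)_{2b}$ gives \eqref{eq:regroup}.

\begin{thebibliography}{99}
\bibitem{AAB} A. K. Agarwal, G. E. Andrews and D. M. Bressoud,
\emph{The Bailey lattice}, J. Indian Math. Soc. \textbf{51} (1987), 57--73.
\bibitem{AndrewsBailey} G. E. Andrews, \emph{Multiple series Rogers--Ramanujan
type identities}, Pacific J. Math. \textbf{114} (1984), 267--283.
\bibitem{Andrews} G. E. Andrews, \emph{On a conjecture of Peter Borwein},
J. Symbolic Comput. \textbf{20} (1995), 487--501.
\bibitem{BS} G. Bhatnagar and M. J. Schlosser, \emph{A partial theta function
Borwein conjecture}, Ann. Comb. \textbf{23} (2019), 561--572.
\bibitem{Burge} W. H. Burge, \emph{Restricted partition pairs},
J. Combin. Theory Ser. A \textbf{63} (1993), 210--222.
\bibitem{GR} G. Gasper and M. Rahman, \emph{Basic Hypergeometric Series},
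2nd ed., Cambridge University Press, 2004.
\bibitem{Ismail} M. E. H. Ismail, \emph{Classical and Quantum Orthogonal
Polynomials in One Variable}, Cambridge University Press, 2005.
\bibitem{IKS} M. E. H. Ismail, D. Kim and D. Stanton, \emph{Lattice paths and
positive trigonometric sums}, Constr. Approx. \textbf{15} (1999), 69--81.
\bibitem{Jiang3} S. Jiang, \emph{A proof of the Berkovich--Dhar conjecture
modulo three}, arXiv:2610.08496.
\bibitem{Jiang5} S. Jiang, \emph{A proof of the Berkovich--Dhar conjecture
modulo five}, arXiv:2610.11452.
\bibitem{Ma} Y. Ma, \emph{A proof of the Third and Cubic Borwein conjectures},
arXiv:2610.01156.
\bibitem{Wang} C. Wang, \emph{An analytic proof of the Borwein Conjecture},
Adv. Math. \textbf{394} (2022), Paper No.~108028.
\bibitem{WK} C. Wang and C. Krattenthaler, \emph{An asymptotic approach to
Borwein-type sign pattern theorems}, arXiv:2201.12415.
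\bibitem{Warnaar} S. O. Warnaar, \emph{The generalized Borwein conjecture.~I.
The Burge transform}, Contemp. Math. \textbf{291} (2001), 243--267.
\end{thebibliography}
\end{document}
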